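# Exact Low-Energy Scattering of Bogoliubov Excitations at an Arbitrary Junction, and Perfect Transmission in the Critical Supercurrent State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-energy scattering matrix of Bogoliubov excitations at a junction of condensate waveguides in up to three dimensions. The barrier and the repulsive equation of state are arbitrary, and the flow may contain vortices. The error is of first order in the energy, uniformly through the critical current. For two leads the result is fixed by the Josephson relation, and the critical junction is an ideal gyrator with conductance $dJ_c/d\mu$. We then construct stable flows that transmit perfectly even at the critical current. The loss of anomalous tunneling is therefore not a general property of the critical state.

## 1 Introduction

Anomalous tunneling is the prediction of Kovrizhin, Maksimov and Kagan [1] that a barrier becomes transparent to Bogoliubov excitations as their energy $\epsilon$ tends to zero. Danshita *et al.* [2] found for a delta barrier that the effect survives in a supercurrent but is lost at the critical current. Takahashi and Kato [3,4] treated an even one-dimensional barrier of any shape in the critical state and obtained

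$$t(\epsilon\to0)=\frac{2q\eta}{q^2+\eta^2},\tag{1}$$

where $q$ is the current and $\eta$ is a ratio of two integrals of a zero mode. They concluded that transmission is partial, provided $\eta\neq\pm q$.

The non-critical effect has been traced to the condensate wavefunction [5] and to impedance matching [6]. Recently it has been derived from effective field theory for a fluid at rest [7]. Near the critical state, density fluctuations at a planar barrier have been studied [8], and Takahashi [9] has found the reflection coefficient of a dark soliton near its critical velocity. To our knowledge, the critical tunneling problem has been solved only for flows that depend on one coordinate, where the zero modes follow by quadrature.

Here we solve it for general junctions (Theorem 1), with a formula valid at and near the critical current. Equation (1) is a special case. We then prove that a stable flow can transmit perfectly at its critical current (Theorem 2). Finally, we show that a planar barrier in a stable critical state always transmits perfectly at one oblique angle.

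## 2 Formulation

We study the Gross-Pitaevskii equation

$$i\partial_t\psi=\Bigl(-\tfrac12\Delta+U+f(|\psi|^2)\Bigr)\psi\tag{2}$$

in a smooth connected domain of $\mathbb R^d$, $d\le3$, with Neumann or Dirichlet walls. The function $f$ is smooth and $f'>0$. The domain consists of a bounded core and $M\ge2$ straight leads with bounded connected cross sections (points if $d=1$). In lead $m$, the coordinate $x$ points outward and $y$ is transverse. The real potential $U$ is bounded and converges exponentially to a smooth $V_m(y)$ in lead $m$.

Putting $\psi=e^{-i\mu t}(\Psi+ue^{-i\epsilon t}-v^*e^{i\epsilon t})$ and $w=(u,v)^T$, and linearizing in $w$, gives

$$\hat L\Psi=0,\qquad \mathcal Hw=\epsilon\tau_3w,\qquad 
\mathcal H=\begin{pmatrix}\hat L+f'|\Psi|^2&-f'\Psi^2\\-f'\Psi^{*2}&\hat L+f'|\Psi|^2\end{pmatrix},\tag{3}$$

where $\hat L=-\frac12\Delta+U-\mu+f(|\Psi|^2)$ and $\tau_3=\mathrm{diag}(1,-1)$. We write $[\phi]=(\phi,-\phi^*)^T$. The conjugation $\mathcal C(u,v)=-(v^*,u^*)$ fixes every $[\phi]$ and maps solutions at $\epsilon$ to solutions at $-\epsilon^*$. A state is *energetically stable* if $\mathcal H\ge0$.

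**Waves in a lead.** Omitting most lead indices, the uniform flows are

$$\Psi_m=\chi(y)e^{i(\theta+qx)},\qquad h_-\chi=0,\qquad h_-=-\tfrac12\Delta_y+V+f(\chi^2)-\nu,\tag{4}$$

with $\chi>0$ and $\nu=\mu-q^2/2$. Zero is the simple lowest eigenvalue of $h_-$, so $h_+=h_-+2f'\chi^2$ is strictly positive. Hence $\chi$ is smooth in $\nu$, and $h_+\partial_\nu\chi=\chi$. The line density, sound velocity, admittance and outward current are

$$N=\int\chi^2dy,\qquad c=\sqrt{N/N'},\qquad Y=N/c,\qquad J=qN,\tag{5}$$

where $N'=dN/d\nu>0$. We assume $|q|<c$. Then $\partial J/\partial q=N(1-q^2/c^2)>0$ at fixed $\mu$, and we regard $\Psi_m$ as a function of $(\theta,J,\mu)$.

A plane wave $w=\bigl(a(y)[e^{i(\theta+qx)}]+b(y)[ie^{i(\theta+qx)}]\bigr)e^{ikx}$ satisfies

$$(h_++k^2/2)a=i\omega b,\qquad(h_-+k^2/2)b=-i\omega a,\qquad\omega=\epsilon-qk.\tag{6}$$

Thus $b$ is a null vector of $h_-+k^2/2-\omega^2(h_++k^2/2)^{-1}$. Near $k=\omega=0$ this operator has one small eigenvalue. It is analytic in $k^2$ and $\omega^2$ and equals

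$$\tfrac12(k^2-\omega^2/c^2)+O(|k|^4+|\omega|^4).\tag{7}$$

Setting $k=\epsilon\kappa$ and dividing by $\epsilon^2$ gives two simple roots $\kappa_\pm=1/(q\pm c)+O(\epsilon^2)$, analytic in $\epsilon^2$. They define an outgoing wave $E^+$ and an incoming wave $E^-$, with $b=\chi+O(\epsilon^2)$ and $a=i\omega\,\partial_\nu\chi+O(\epsilon^3)$.

The first-order term of $E^\pm$ is $i\epsilon$ times the variation of $[\Psi_m]$ under $\delta q=\kappa$, $\delta\nu=1-q\kappa$. This variation has $\delta\mu=1$ and $\delta J=N\kappa+qN'(1-q\kappa)=\pm Y$. Therefore

$$E^\pm=[i\Psi_m]+i\epsilon\bigl([\partial_\mu\Psi_m]\pm Y[\partial_J\Psi_m]\bigr)+O(\epsilon^2).\tag{8}$$

For real $\epsilon$ the flux $F(w)=\mathrm{Im}\int w^\dagger\partial_xw\,dy$ is independent of $x$. Substitution shows that $F(E^\pm)$ is odd in $\epsilon$ and equals $2(kN+q\omega N')+O(\epsilon^3)=\pm2\epsilon Y+O(\epsilon^3)$. We rescale $E^\pm$ by even analytic factors $1+O(\epsilon^2)$ so that $F(E^\pm)=\pm2\epsilon Y$ exactly. Cross terms between $E^+$ and $E^-$ vanish, since they would oscillate in $x$.

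The following basis stays analytic and independent at $\epsilon=0$:

$$\begin{aligned}C&=\frac{E^++E^-}{2}=[i\Psi_m]+i\epsilon[\partial_\mu\Psi_m]+O(\epsilon^2),\\ D&=\frac{E^+-E^-}{2i\epsilon Y}=[\partial_J\Psi_m]+O(\epsilon).\end{aligned}\tag{9}$$

For real $\epsilon$, including zero, it satisfies

$$F(\vartheta C+jD)=2\,\mathrm{Im}(\vartheta^*j),\qquad\mathcal CC(\epsilon)=C(-\epsilon),\qquad\mathcal CD(\epsilon)=D(-\epsilon).\tag{10}$$

The coefficients $\vartheta$ and $j$ are the amplitudes of the phase and of the current.

**The tunneling problem.** We call a stationary state *regular* if two conditions hold.

- **(R1)** In each lead, $\Psi-\Psi_m$ decays exponentially in the $H^2$ sense, and $\Psi_m$ obeys Landau's criterion: $|q|<c$, and (6) has no nonzero solution with $\epsilon=0$ and real $k\ne0$.
- **(R2)** $\mathcal Hw=0$ has no nonzero exponentially decaying solution.

For a Neumann lead with constant $V$, Landau's criterion is just $|q|<c$. The critical states of [3,4] are regular, because their extra zero mode shifts the phase difference and so does not decay. We assume neither symmetry nor stability, and $\Psi$ may have zeros.

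For small $\epsilon>0$ we seek solutions equal to $Y_m^{-1/2}(\alpha^{\rm in}_mE_m^-+\alpha_m^{\rm out}E_m^+)$ in lead $m$, up to an exponentially decaying remainder. The scattering matrix is defined by $\alpha^{\rm out}=\mathsf S(\epsilon)\alpha^{\rm in}$.

## 3 Solutions of Bogoliubov Equations at $\epsilon=0$ for an Arbitrary Junction

Let $X_\beta$ consist of the functions that satisfy the wall condition and lie in $H^2$ after multiplication by $e^{\beta x}$ in the leads. Define $Z_\beta$ likewise with $L^2$ and no wall condition.

We use two standard results on elliptic problems with cylindrical ends [10, Chs. 3–5]. Suppose that the coefficients, with the factors $e^{\pm iqx}$ gauged away, converge faster than $e^{-2\beta x}$. Suppose also that $k=0$ is the only zero-energy wavenumber of the leads in $|\mathrm{Im}\,k|\le\beta$. By (R1), both hold for all small $\beta>0$. Then:

- **(F1)** $\mathcal H:X_{\pm\beta}\to Z_{\pm\beta}$ is Fredholm, and its range is the annihilator of the kernel in $X_{\mp\beta}$.
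- **(F2)** If $w\in X_{-\beta}$ and $\mathcal Hw\in Z_\beta$, then up to an element of $X_\beta$, $w$ equals in each lead a lead solution that is polynomial in $x$ in this gauge.

At $\epsilon=0$, expression (7) has a zero of order exactly two in $k$. The polynomial solutions are therefore spanned by $C(0)$ and $D(0)$. Let $\zeta_m(x)$ be a cutoff supported in lead $m$ and equal to 1 far out. Define

$$w=\sum_m\zeta_m(\vartheta_mC_m+j_mD_m)+w_0,\qquad T_\epsilon(\vartheta,j,w_0)=(\mathcal H-\epsilon\tau_3)w,\tag{11}$$

with $w_0\in X_\beta$. For small complex $\epsilon$, $T_\epsilon$ is a bounded map $\mathbb C^{2M}\times X_\beta\to Z_\beta$, analytic in $\epsilon$.

i) *There are exactly $M$ independent zero-energy solutions in $X_{-\beta}$.* By (R2) and (F1), $\mathcal H$ maps $X_{-\beta}$ onto $Z_{-\beta}$. By (F2), $T_0$ is then onto, and $\ker T_0$ is the kernel of $\mathcal H$ in $X_{-\beta}$. Call its dimension $r$. By (F1), $Z_\beta/\mathcal HX_\beta$ also has dimension $r$. The map induced by $T_0$ from $\mathbb C^{2M}$ onto this quotient has an $r$-dimensional kernel, by (R2). Hence $2M=2r$.

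ii) *The phases can be used as coordinates.* Green's formula and (10) give $\mathrm{Im}\,\vartheta^\dagger j=0$ on $\ker T_0$. Thus $|\vartheta+ij|^2=|\vartheta|^2+|j|^2$, which vanishes only for $w=0$ by (R2). The determinant of the map $w\mapsto\vartheta+\lambda j$ on $\ker T_0$ is a polynomial in $\lambda$ that is nonzero at $\lambda=i$. It is therefore nonzero for all but finitely many real $\lambda$.

Moving the origin of $x$ outward by $\lambda\,\partial J_m/\partial q_m$ in each lead replaces $\vartheta$ by $\vartheta+\lambda j$. We may thus choose the origins so that $\vartheta$ determines the zero-energy solution. Equivalently, $T_0$ restricted to $\vartheta=0$ is invertible.

iii) *The Josephson relation exists.* Write

$$\Psi=e^{i\Theta}\Bigl(\sum_m\zeta_m\chi_m+\phi\Bigr),\qquad\Theta=\sum_m\zeta_m(\theta_m+q_mx),\tag{12}$$

and take $\beta$ so small that the above also holds with $3\beta$. Since $H^2\subset L^\infty$, the expression $e^{-i\Theta}\hat L\Psi\in Z_{3\beta}$ is smooth in $(\theta,\mu,J)$ and $\phi\in X_{3\beta}$. Up to a gauge factor and a triangular change of variables, its derivative in $(J,\phi)$ is the restriction of $T_0$ found invertible in ii).

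The implicit function theorem gives a smooth family $\Psi(\theta,\mu)$ with currents $J_m(\theta,\mu)$. Differentiating $\hat L\Psi=0$ yields

$$\mathcal H[\partial_{\theta_m}\Psi]=0,\qquad\mathcal H\,i[\partial_\mu\Psi]=\tau_3[i\Psi].\tag{13}$$

The first identity supplies all $M$ zero-energy solutions. The second extends the gauge mode $[i\Psi]$ to first order in $\epsilon$. This use of parameter derivatives follows [3,9].

## 4 Scattering Matrix Through the Critical State: Proof

**Theorem 1.** *Consider the family $\Psi(\theta,\mu)$ through a regular state. Put $Y=\mathrm{diag}(Y_m)$ and $K_{mm'}=\partial J_m/\partial\theta_{m'}$. There is a real antisymmetric matrix $B$ with $\sum_{m'}B_{mm'}=\partial_\mu J_m$ such that*

$$\mathsf S(\epsilon)=2Y^{1/2}\bigl(Y-B+iK/\epsilon\bigr)^{-1}Y^{1/2}-1+O(\epsilon).\tag{14}$$

*The error is uniform in a neighborhood of the state, even where the rank of $K$ changes.*

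*Proof.* i) After conjugation by $e^{i\tau_3\Theta}$, the operator $T_\epsilon$ depends continuously on $(\theta,\mu)$. Its restriction to $\vartheta=0$ therefore has a bounded analytic inverse in a disc $|\epsilon|<\epsilon_0$, uniformly for nearby states. Each $\vartheta$ thus determines one solution of the form (11), and

$$j=\mathsf R(\epsilon)\vartheta\tag{15}$$

with $\mathsf R$ analytic and uniformly bounded.

ii) For real $\epsilon$ the fluxes in the leads sum to zero, so $\mathsf R(\epsilon)$ is Hermitian by (10). The conjugation $\mathcal C$ shows that $\mathsf R(-\epsilon)$ is the complex conjugate of $\mathsf R(\epsilon)$. By (13), $\mathsf R(0)=K$. Cauchy's estimate now gives, uniformly,

$$\mathsf R(\epsilon)=K+i\epsilon B+O(\epsilon^2),\tag{16}$$

with $K$ real symmetric and $B$ real antisymmetric.

iii) Take $\vartheta=\mathbf 1=(1,\dots,1)^T$ and expand the solution in $X_{-\beta}$ as $w^{(0)}+\epsilon w^{(1)}+\cdots$. By uniqueness, $w^{(0)}=[i\Psi]$. Then $\mathcal Hw^{(1)}=\tau_3[i\Psi]$, and (9) gives the asymptotic form

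$$w^{(1)}\sim i[\partial_\mu\Psi_m]+i(B\mathbf 1)_m[\partial_J\Psi_m].$$

By (13), $i[\partial_\mu\Psi]$ solves the same equation. It has the same asymptotic form, with $\partial_\mu J_m$ in place of $(B\mathbf 1)_m$. Their difference is a zero-energy solution with $\vartheta=0$, so it vanishes. Hence $(B\mathbf 1)_m=\partial_\mu J_m$.

iv) From (9), $\vartheta=Y^{-1/2}(\alpha^{\rm out}+\alpha^{\rm in})$ and $j=i\epsilon Y^{1/2}(\alpha^{\rm out}-\alpha^{\rm in})$. Equation (15) then gives exactly

$$\mathsf S=2(1-Q)^{-1}-1,\qquad Q=\frac{Y^{-1/2}\mathsf R\,Y^{-1/2}}{i\epsilon}.$$

Let $Q_0$ be obtained by replacing $\mathsf R$ with $K+i\epsilon B$. Both $Q$ and $Q_0$ are anti-Hermitian, so $(1-Q)^{-1}$ and $(1-Q_0)^{-1}$ have norm at most 1. Since $Q-Q_0=O(\epsilon)$, the resolvent identity proves (14). ∎

**Two leads.** Put $J=J_2=-J_1$ and $\varphi=\theta_2-\theta_1$, and define

$$\Lambda=\partial_\varphi J(\varphi,\mu),\qquad g=\partial_\mu J(\varphi,\mu).$$

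Then $K=\Lambda\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$ and $B=\begin{pmatrix}0&-g\\g&0\end{pmatrix}$. Inverting the matrix in (14), we find that $t=\mathsf S_{21}$ is

$$\boxed{\;t(\epsilon)=\frac{t_0\Gamma-i\epsilon\,t_c}{\Gamma-i\epsilon}+O(\epsilon)\;}\tag{17}$$

where

$$t_0=\frac{2\sqrt{Y_1Y_2}}{Y_1+Y_2},\qquad t_c=\frac{2g\sqrt{Y_1Y_2}}{Y_1Y_2+g^2},\qquad\Gamma=\frac{(Y_1+Y_2)\Lambda}{Y_1Y_2+g^2}.\tag{18}$$

The amplitude $\mathsf S_{12}$ for the opposite direction follows by $g\to-g$. There are three consequences.

(a) If $\Lambda\ne0$, then $t\to t_0$. Identical leads therefore show anomalous tunneling at every regular non-critical state.

(b) In a *critical state*, defined by $\Lambda=0$, we have $t\to t_c$. At a nondegenerate maximum $J_c(\mu)$ of the Josephson relation, $g=dJ_c/d\mu$. Transmission is perfect if and only if

$$(dJ_c/d\mu)^2=Y_1Y_2.\tag{19}$$

Near such a maximum, $\Lambda^2\simeq2|\partial_\varphi^2J|(J_c-J)$. The crossover between (a) and (b) thus occurs at $\epsilon\sim|\Gamma|\propto(J_c-J)^{1/2}$. This exponent is known for one-dimensional flows [8,11], and (18) gives its coefficient for a general junction.

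(c) Near a critical state, a flow with $\Lambda<0$ has a growing mode with rate $|\Gamma|+O(\Lambda^2)$. Indeed, a purely outgoing solution at $\epsilon=i\gamma$ exists when $\det(\mathsf R(i\gamma)+\gamma Y)=0$. By (16), this real determinant equals

$$\gamma\bigl\{(Y_1+Y_2)\Lambda+(Y_1Y_2+g^2)\gamma+O(|\Lambda|\gamma+\gamma^2)\bigr\}.$$

It has a root $\gamma=-\Gamma+O(\Lambda^2)>0$. There $\mathrm{Im}\,k_+>0$ in both leads, so the mode is square integrable.

## 5 Presence of Perfect Transmission at the Critical Current: Proof

We now show that (19) can be met by a stable flow.

**Theorem 2.** *Let $d=2$ or $3$, $f(n)=n$ and $0<q<1$. There exist a smooth Neumann channel with two identical leads, a smooth exponentially decaying barrier $U(x)>0$, and a chemical potential with the following properties.*

1. *The branch starting from the positive current-free state is regular and energetically stable up to and including its first critical state.*
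2. *That state is a nondegenerate maximum of $J(\varphi)$. Its Mach number in the leads can be taken arbitrarily close to $q$.*
3. *$t(\epsilon)=1+O(\epsilon)$ uniformly on the whole branch, including the critical state.*

The barrier will sit in a widened part of a thin channel. In this section $x$ runs along the whole channel.

i) *A one-dimensional model.* Let the cross section $\sigma(x)>0$ equal 1 outside a bounded interval, and consider

$$-\frac{(\sigma\Psi')'}{2\sigma}+(U-\mu+|\Psi|^2)\Psi=0.$$

Section 3 applies without change. With $A=|\Psi|$ and $J=\sigma A^2(\arg\Psi)'>0$, the amplitude obeys

$$-\frac{(\sigma A')'}{2\sigma}+(U-\mu)A+A^3+\frac{J^2}{2\sigma^2A^3}=0.\tag{20}$$

Its linearization, self-adjoint for the measure $\sigma\,dx$, is

$$\hat P=-\frac1{2\sigma}\partial_x\sigma\partial_x+U-\mu+3A^2-\frac{3J^2}{2\sigma^2A^4}.$$

Zero-energy solutions are variations with constant $\delta J$ and $\hat P\,\delta A=-J\,\delta J\,\sigma^{-2}A^{-3}$.

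Suppose that zero is the lowest eigenvalue of $\hat P$, with eigenfunction $G>0$. Pairing with $G$ forces $\delta J=0$, and then $\delta A\propto G$. The phase difference changes by $-2J\int\delta A\,\sigma^{-1}A^{-3}dx$, which is nonzero unless $\delta A=0$. So the state is regular and critical, and $\partial_\varphi A$ is a negative multiple of $G$. At this state, (20) and its derivatives give

$$\begin{aligned}
\hat PA&=2A^3-2J^2\sigma^{-2}A^{-3},\\
\hat P\,\partial_\mu A&=A-Jg\,\sigma^{-2}A^{-3},\\
\hat P\,\partial_\varphi^2A&=-6(A+J^2\sigma^{-2}A^{-5})(\partial_\varphi A)^2-J(\partial_\varphi^2J)\,\sigma^{-2}A^{-3}.
\end{aligned}$$

Let $\langle\cdot\rangle$ be the average with weight proportional to $G\sigma^{-1}A^{-3}dx$. Pairing the three identities with $G$ gives

$$\langle\sigma^2A^6\rangle=J^2,\qquad g=\frac{\langle\sigma^2A^4\rangle}{J},\qquad\partial_\varphi^2J<0.\tag{21}$$

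ii) *Design of the barrier.* We prescribe the state and read off $U$, working in the slowly varying regime studied by Hakim [12]. Choose $n_-<q<n_+$ so close to $q$ that all $n_0\in[n_-,n_+]$ satisfy

$$n_0^3<q^2,\qquad q^2(1+n_0)<2n_0^2.$$

Set $\mu=1+q^2/2$, $J=q$ and $\tilde x=x/\ell$, and take

$$A^2=n=1-(1-n_0)\,\mathrm{sech}\,\tilde x,\qquad\sigma=1+(\sigma_0-1)\zeta(\tilde x),$$

with $1\le\sigma_0\le\sigma_*=q\,n_0^{-3/2}$. Here $\zeta$ is smooth and compactly supported, with $0\le\zeta\le1$. It equals 1 on a neighborhood of $\{n^3\le q^2\}$ for every allowed $n_0$.

Define $U$ by (20). It is smooth and decays exponentially. Since $\sigma\ge1$,

$$U\ge(1-n)\Bigl(1-\frac{q^2(1+n)}{2n^2}\Bigr)-O(\ell^{-2})\,\mathrm{sech}\,\tilde x,$$

which is positive for large $\ell$.

Using the formula for $\hat PA$ and putting $W=\sigma^2n^3-q^2$, we have

$$\int\sigma\,Az\,\hat P(Az)\,dx=\int\Bigl(\frac{\sigma n}2z'^2+\frac{2W}{\sigma n}z^2\Bigr)dx.\tag{22}$$

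This form increases with $\sigma_0$, strictly so for positive $z$. At $\sigma_0=\sigma_*$ we have $W\ge0$, so $\hat P>0$. For fixed $\sigma_0<\sigma_*$ we have $W(0)<0$. A test function of $\tilde x$ supported near 0 then makes (22) negative for large $\ell$.

The essential spectrum of $\hat P$ starts at $2(1-q^2)>0$. Hence there is a unique $\sigma_0$ for which the lowest eigenvalue is zero. It is continuous in $n_0$ and tends uniformly to $\sigma_*$ as $\ell\to\infty$. We adopt this value.

By (21), $\langle W\rangle=0$. As $\ell\to\infty$, we have $W\ge-o(1)$ everywhere, while $W$ is bounded below by a positive constant outside any fixed neighborhood of $\tilde x=0$. The averaging measure must therefore concentrate at $\tilde x=0$, and

$$g=\frac{\langle\sigma^2n^2\rangle}{q}\longrightarrow\frac{\sigma_*^2n_0^2}{q}=\frac q{n_0}.\tag{23}$$

The leads have $Y=1$. We fix $\ell$ so large that $g>Y$ at $n_0=n_-$ and $g<Y$ at $n_0=n_+$.

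iii) *Continuation to zero current.* At the critical state, $\partial_\varphi A<0$ and $\partial_\varphi J=0$. The lowest eigenvalue of $\hat P$ is therefore positive for $\varphi$ slightly below its critical value. While $\hat P>0$, we can continue in $J$ at fixed $\mu$, and the maximum principle gives

$$\partial_JA=-J\hat P^{-1}(\sigma^{-2}A^{-3})\le0.$$

As $J$ decreases, both $A$ and the potential in $\hat P$ increase. Also $A^2\le\mu$, because $U>0$. The branch thus reaches $J=0$ with $\hat P>0$. These states are regular, since a decaying zero-energy solution has $\delta J=0$ and hence $\delta A=0$.

Moving both origins outward adds a positive term, as large as we like, to $d\varphi/dJ$. We can therefore parametrize the whole branch by $\varphi$, with $\Lambda>0$ before the critical state. By compactness, one choice of origins works for all $n_0$.

iv) *Passage to $d$ dimensions.* We use the thin-domain method [13]. Let $\Sigma$ be the ball of unit volume in $\mathbb R^{d-1}$, and let $\varrho=\sigma^{1/(d-1)}$. The channel is $\{y\in\delta\varrho(x)\Sigma\}$, with the potential $U(x)$ of ii). In the coordinates $y=\delta\varrho(x)z$, the Dirichlet integral divided by $\delta^{d-1}$ is

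$$\int\sigma\Bigl(\bigl|\partial_x\Psi-(\varrho'/\varrho)\,z\cdot\nabla_z\Psi\bigr|^2+(\delta\varrho)^{-2}|\nabla_z\Psi|^2\Bigr)dx\,dz.\tag{24}$$

Insert the ansatz (12) into the weak form of the equation. Measure $\phi$ in the norm

$$\|\phi\|_\delta^2=\|\phi\|_{H^1(\mathbb R\times\Sigma)}^2+\delta^{-2}\|\nabla_z\phi\|_{L^2}^2,$$

with a small fixed exponential weight. Since $H^1\subset L^4$, the equation is a smooth map into the corresponding dual space. Its derivatives are bounded uniformly in $\delta$ on bounded sets.

Split $\phi=\phi_0(x)+\phi_\perp$, where $\phi_\perp$ has zero mean over $\Sigma$. By Poincaré's inequality,

$$\|\phi_\perp\|_{L^2}+\|\nabla_z\phi_\perp\|_{L^2}\le\mathrm{const}\cdot\delta\,\|\phi_\perp\|_\delta .$$

At a solution of the one-dimensional model, the two sectors are coupled only by the term containing $\varrho'$ in (24). It follows that:

- The residual and its derivatives in $(\varphi,\mu)$ are $O(\delta)$.
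- The linearization in $(J_1,J_2,\phi)$ is block diagonal up to $O(\delta)$.
- The block acting on $(J_1,J_2,\phi_0)$ is the invertible one-dimensional operator of Sect. 3.
- The block acting on $\phi_\perp$ is uniformly coercive. All lower-order terms, including those from the weight, are $O(\delta)$ relative to $\|\phi_\perp\|_\delta^2$.

The implicit function theorem therefore applies with constants independent of $\delta$. It gives exact solutions within $O(\delta)$ of the one-dimensional ones. The rescaled current $\delta^{1-d}J$ converges in $C^2$ as a function of $(\varphi,\mu)$, uniformly in $n_0$. Elliptic regularity gives (R1), and invertibility of the linearization gives (R2).

For small $\delta$, the function $J(\varphi)$ thus rises with $\Lambda>0$ to a nondegenerate maximum. At the maximum, $g/Y$ is continuous in $n_0$, exceeds 1 at $n_-$, and is below 1 at $n_+$. Some $n_0$ therefore gives $g=Y$ exactly. The Mach number tends to $q$ as $\delta\to0$.

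For this $n_0$ we have $Y-g=O(\Lambda)$ along the branch. Equation (17) gives

$$|t-1|\le\epsilon\,\frac{(Y-g)^2}{2Y\Lambda}+O(\epsilon)=O(\epsilon)$$

before the maximum. At the maximum it gives $t=1+O(\epsilon)$ directly.

v) *Stability.* Fix $\delta$ and write perturbations as $e^{i\Theta}(a+ib)$ with $a,b$ real. Use the norm given by $\|\nabla a\|^2+\|\nabla b\|^2+\|a\|^2+\|b\|^2_{L^2(\mathrm{core})}$. After an integration by parts, the energy form in a lead is proportional to

$$\int\bigl(\tfrac12|\nabla a|^2+\tfrac12|\nabla b|^2+2c^2a^2+2q\,a\,\partial_xb\bigr),$$

up to terms with exponentially decaying coefficients. These terms are compact by Hardy's inequality. Since $|q|<c$, the full form is coercive up to a compact form, and it is continuous in $\varphi$.

Its null vectors are the zero-energy solutions with $j=0$. For $\Lambda\ne0$ these are just the multiples of the gauge mode. The number of negative directions is therefore constant before the critical state.

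At $\varphi=0$, local uniqueness makes $\Psi$ real. Testing the equation with $\Psi_-=\min(\Psi,0)$ and using $U>0$ gives, on $\mathbb R\times\Sigma$,

$$\|\Psi_-\|_{H^1}^2\le\mathrm{const}\,\|\Psi_-\|_{L^2}^2\le\mathrm{const}\,|\{\Psi<0\}|^{1/2}\|\Psi_-\|_{H^1}^2.$$

By iv), the measure of $\{\Psi<0\}$ is $O(\delta^2)$. Hence $\Psi_-=0$, and $\Psi>0$ by the strong maximum principle. Then $\hat L\ge0$, and the energy form $(a,(\hat L+2\Psi^2)a)+(b,\hat Lb)$ is nonnegative. So $\mathcal H\ge0$ before the critical state, and also at it by continuity. ∎

## 6 Planar Barrier: Perfect Transmission at Oblique Incidence

We return to the setting of [3]: $f(n)=n$, $\sigma=1$ and unit density at infinity, so that $c=Y=1$ and $J=q\in(0,1)$. The derivation of the middle identity in (21) needs only $\int GA^{-3}dx\ne0$. It gives

$$g=\frac\eta q,\qquad\eta=\frac{\int A\,\partial_\varphi A\,dx}{\int A^{-3}\partial_\varphi A\,dx}.$$

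Equation (18) thus reproduces (1), without assuming that $U$ is even.

Suppose the critical state is energetically stable. The energy form is proportional to

$$(\delta A,\hat P\,\delta A)+\tfrac12\int A^{-2}\,\delta J(x)^2dx,$$

where $\delta J(x)$ is the local variation of the current. For compactly supported $\delta A$, a suitable phase variation that returns slowly to zero makes the last term arbitrarily small. Hence $\hat P\ge0$ and $G>0$. Hölder's inequality and (21) give

$$0<\eta=\langle A^4\rangle\le\langle A^6\rangle^{2/3}=q^{4/3}<q.\tag{25}$$

So $0<g<1$, and the conclusion of [3] holds at normal incidence.

Now regard $U(x)$ as a planar barrier in two or three dimensions. Give the excitation transverse momentum $s\epsilon$, with $s$ fixed and $(1-q^2)s^2<1$. This adds $s^2\epsilon^2/2$ to $\mathcal H$. To leading order the wavenumbers $k=\epsilon\kappa$ now satisfy $(1-q\kappa)^2=\kappa^2+s^2$, and the current variation preceding (8) becomes

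$$\kappa+q(1-q\kappa)=\pm Y_s,\qquad Y_s=\sqrt{1-(1-q^2)s^2}.$$

Equations (8)–(10) therefore hold with $Y_s$ in place of $Y$. The added term is Hermitian, even in $\epsilon$ and of second order. The proof of Theorem 1 thus goes through with the same $K$ and $B$, and

$$t(\epsilon\to0)=\frac{2gY_s}{g^2+Y_s^2}.$$

The incident group velocity is parallel to $(Y_s,s)$. Its angle $\alpha$ from the normal therefore satisfies $Y_s^{-2}=1+(1-q^2)\tan^2\alpha$. By (25), there is exactly one angle $\alpha_B\in(0,\pi/2)$ with $t=1$:

$$\tan^2\alpha_B=\frac{q^2-\eta^2}{(1-q^2)\,\eta^2}.\tag{26}$$

Watabe and Kato [6] found a Brewster angle between two different condensates at rest. Here the two condensates are identical, and the angle is selected by the critical flow.

## 7 Discussion

The physical content of (16) is seen by writing $\delta\mu_m=i\epsilon\vartheta_m$ for the oscillation of the chemical potential in lead $m$. Away from the critical state, the inductive term $K$ dominates and locks the two phases together. At the critical state it vanishes, and to leading order

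$$\delta J_2=\frac{dJ_c}{d\mu}\,\delta\mu_1,\qquad\delta J_1=-\frac{dJ_c}{d\mu}\,\delta\mu_2.$$

These are the equations of Tellegen's ideal gyrator [14]. A related nonreciprocal response is known for superconducting junctions [15]. Condition (19) says that the gyrator is matched to the leads.

The localized density fluctuation identified in [3] is what removes the inductive term, but it need not cause reflection. In the critical state of Theorem 2, a wave incident from downstream has $\vartheta_1=-\vartheta_2$ in the low-energy limit. It thus contains the mode $[\partial_\varphi\Psi]$ with an amplitude of order one. Yet it is perfectly transmitted, with $\mathsf S_{12}\to-1$.

For more than two leads, let the columns of $\Pi$ be a real basis of $\ker K$. The inverse matrix in (14) tends to $\Pi\bigl(\Pi^T(Y-B)\Pi\bigr)^{-1}\Pi^T$. If $\ker K$ is spanned by $\mathbf 1$ and one further vector $e$, then $B$ enters only through $\sum_me_m\partial_\mu J_m$. The limit is again determined by static currents.

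Our results concern mean-field theory and regular states. Condition (R2) excludes decaying zero modes, such as the one at a symmetry-breaking bifurcation localized in the core. Theorem 2 uses a channel whose width varies. We have not decided whether a repulsive barrier in a straight multidimensional channel can satisfy (19).

## 8 Conclusion

We have obtained the low-energy scattering matrix of a regular junction in up to three dimensions, with an $O(\epsilon)$ error that is uniform through the critical current. For two leads it depends only on their admittances and on the two first derivatives of $J(\varphi,\mu)$. Perfect transmission occurs in the critical state exactly when $(dJ_c/d\mu)^2=Y_1Y_2$. Stable flows through a widened channel can meet this condition, and a planar barrier in a stable critical state meets its oblique version at the angle (26).
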